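# The Sine$_\beta$ process in Paley–Wiener spaces: the excess for every exponent, and the failure of spectral synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the excess of the Sine$_\beta$ process in $PW^p$ for all $\beta>0$ and $0<p\le\infty$, including the values where it jumps. The case $p=2$ is the theorem of Bourgade, Sodin and Zeitouni. We then show that the complete and minimal exponential system left after removing the excess points is almost surely not hereditarily complete. For $\beta=2$ this disproves a conjecture of Bufetov.

## 1. Results

For $0<p\le\infty$, let $PW^p$ be the space of entire functions of exponential type at most $\pi$ that belong to $L^p(\mathbb R)$. A set $X\subset\mathbb R$ has *excess $k$* in $PW^p$ if removing any $k$ points leaves a uniqueness set, while removing any $k+1$ points does not. Let $X_\beta$ be the Sine$_\beta$ process of intensity one.

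### Previous results

Ghosh [8] proved that $X_2$ is a uniqueness set for $PW^2$, and Bufetov [6] proved that its excess is one. Bourgade, Sodin and Zeitouni [5] proved that the excess of $X_\beta$ in $PW^2$ is $k=\lfloor\sqrt{2/\beta}\rfloor$ for all $\beta>0$. Gorbunov [9] obtained the same value in $PW^p$ when $\beta<2$, $\sqrt{2/\beta}\notin\mathbb Z$, and
$$\beta(k+1)-\sqrt{\beta^2(k+1)^2-2\beta}<p<\infty .$$
For integer $\sqrt{2/\beta}$ he determined the excess in this range of $p$ up to one unit.

Removing $k$ points from $X_\beta$ thus gives a set $\Lambda$ for which $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is complete and minimal in $L^2(-\pi,\pi)$. Every function then has a formal nonharmonic Fourier series. The system is *hereditarily complete*, or admits *spectral synthesis*, if every function lies in the closed span of the terms of its own series.

Bufetov conjectured that this holds almost surely for $\beta=2$ [6, Conjecture 1.2]. Baranov, Belov and Borichev [1] showed that hereditary completeness can fail for exponentials, with defect at most one. Baranov, Belov and Kulikov [2] gave further examples, whose generating functions are small outside a lacunary family of intervals.

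### New results

Put $p_c=\sqrt{2\beta}$, $\nu=\sqrt{2/\beta}$, and
$$\kappa_\beta(p)=\begin{cases}\dfrac1p+\dfrac p{2\beta},&0<p\le p_c,\\[2mm] \nu,&p_c\le p\le\infty.\end{cases}$$

**Theorem A.** *Let $\beta>0$. Almost surely, for all $p\in(0,\infty]$, the excess of $X_\beta$ in $PW^p$ is $\lfloor\kappa_\beta(p)\rfloor$.*

For example, $X_2$ has excess at least two exactly when $p\le4-2\sqrt3$.

For a set $\Lambda$ write
$$G_\Lambda(z)=\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\ |\lambda|\le R}\Big(1-\frac z\lambda\Big),\qquad G_\lambda(z)=\frac{G_\Lambda(z)}{G_\Lambda'(\lambda)(z-\lambda)}\quad(\lambda\in\Lambda).$$
The Lagrange series of $f$ is $\sum_{\lambda\in\Lambda} f(\lambda)G_\lambda$.

**Theorem B.** *Let $\beta>0$. Almost surely the following holds for every $p\in(1,\infty)$ and every $\Lambda$ obtained from $X_\beta$ by removing $\lfloor\kappa_\beta(p)\rfloor$ points. There is $f\in PW^p$ that does not belong to the closed span of $\{f(\lambda)G_\lambda\}_{\lambda\in\Lambda}$.*

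*For $p=2$, the complete and minimal system $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is not hereditarily complete in $L^2(-\pi,\pi)$. In particular, Conjecture 1.2 of [6] is false.*

So the values on $\Lambda$ determine $f$, but no linear summation method for the Lagrange series recovers every $f$ in norm.

Theorem B follows from a deterministic criterion, Theorem C below. The probabilistic input consists of four estimates from [5], stated in Section 3. In particular, for $p\ge p_c$ the lower bound in Theorem A uses the estimate for the maximum proved there.

## 2. Preliminaries and the deterministic criterion

We write $z=x+iy$ and $\ell(z)=\log(3+|z|)$, so that $\ell(z+z')\le\ell(z)+\ell(z')\le2\ell(z)\ell(z')$. Constants $C,c>0$ may change from line to line. In almost sure statements they may depend on the configuration.

The symbol $\mathcal E(x)$ denotes any quantity that is $O(\ell(x)^\gamma)$ for some $\gamma<1$. Thus $e^{\mathcal E(x)}=|x|^{o(1)}$ as $|x|\to\infty$.

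Call a function $v$ on $\mathbb R$ or $\mathbb Z$ *slow* if, for some $\gamma<1$ and $C$,
$$|v(x)-v(x')|\le C\ell(x)^\gamma\,\ell(x-x')^C\quad\text{for all }x,x'.$$
Slow functions form a vector space containing all functions of size $\mathcal E$. A slow function is $O(\ell^C)$, and it satisfies $v(x')=v(x)+\mathcal E(x)$ when $|x'-x|\le C\ell(x)^C$.

We use three classical facts (see [4]). The first two are the Plancherel–Pólya inequalities, and the third follows from the Phragmén–Lindelöf principle.

* **(P1)** If $f$ has exponential type at most $\pi$, then $\|f(\cdot+iy)\|_p\le e^{\pi|y-y'|}\|f(\cdot+iy')\|_p$.
* **(P2)** If $f\in PW^p$ and $p<\infty$, then $\sum_{n\in\mathbb Z}\max_{|z-n|\le2}|f(z)|^p\le C\|f\|_p^p$. Hence $PW^p\subset PW^q$ for $p\le q$.
* **(P3)** An entire function of order zero with polynomial growth on a ray is a polynomial.

Suppose that $F$ is analytic in the upper half-plane and
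$$|F'(z)|\le C\ell(z)^{1/2}/y\qquad(y\ge1).\tag{1}$$
Integrating along a path that goes up, across and down gives
$$|F(z)-F(z')|\le C\ell(|z|+|z'|)^{1/2}\log\Big(2+\frac{|z-z'|}{\min(y,y')}\Big)\qquad(y,y'\ge1).\tag{2}$$
In particular, $F=O(\ell^{3/2})$ on $\{y\ge1\}$.

**Lemma 1.** *Let $(\mu_n)_{n\in\mathbb Z}$ be real numbers, not necessarily distinct, with $\mu_n-n$ slow. Let $f$ be a nonzero multiple of $\lim_N\prod_{|n|\le N}\frac{\mu_n-z}{\mu_n-i}$. Then $|f(x+iy)|$ is even in $y$ and increasing in $|y|$. Moreover:*

*(a) for fixed $K>0$ and $Y=\ell(x)^K$, we have $\log|f(x+iY)|=\pi Y+\log|f(x+i)|+\mathcal E(x)$;*

*(b) there are points $t_n\in[n,n+\frac12]$ with $\log|f(t_n)|=\log|f(t_n+i)|+\mathcal E(n)$.*

*Proof.* The product converges because $v_n:=\mu_n-n=O(\ell(n)^C)$. Symmetry and monotonicity hold factor by factor.

Fix $x$, let $m=\lfloor x\rfloor$, and let $N(r)=\#\{n:|\mu_n-x|\le r\}$. If $|\mu_n-x|\le r$ or $|n+v_m-x|\le r$, then $|n-m|\le C(r+\ell(x)^C)$. For such $n$ we have $|v_n-v_m|\le C\ell(x)^\gamma\ell(r)^C$ with some $\gamma<1$. Hence
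$$N(r)=2r+O\big(\ell(x)^\gamma\ell(r)^C\big).$$
For $0\le y<Y$,
$$\log\Big|\frac{f(x+iY)}{f(x+iy)}\Big|=\int_0^\infty N(r)\Big(\frac r{r^2+y^2}-\frac r{r^2+Y^2}\Big)dr .$$

For (a), take $y=1$. The term $2r$ contributes $\pi(Y-1)$. The kernel is at most $\min(1,r^{-1},Y^2r^{-3})$, so the error contributes $O(\ell(x)^\gamma\ell(Y)^{C+1})=\mathcal E(x)$.

For (b), the bound on $N(1)$ lets us choose $t_n$ at distance at least $c/\ell(n)$ from all the zeros. Now take $x=t_n$, $y=0$ and $Y=1$. ∎

Let $X=\{\lambda_n\}_{n\in\mathbb Z}\subset\mathbb R\setminus\{0\}$ be strictly increasing. Put
$$G=G_X,\qquad L(z)=\log G(z)+i\pi z,\qquad u=\operatorname{Re}L=\log|G|-\pi y\qquad(y>0).$$
Consider the following conditions.

* **(H0)** The sequence $\omega_n=\lambda_n-n$ is slow.
* **(H1)** $L$ satisfies (1).
* **(H2)** For every $\delta>0$ there is $c>0$ such that $\big|\{x\in[-R,R]:|G(x+i)|>R^\delta\}\big|=O(R^{1-c})$.
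* **(H3)** For some $\delta>0$, we have $\int_R^{2R}|G(x+i)|\,dx\ge R^{1+\delta}$ for $R=e^j$ and all large integers $j$.

Under (H0), the product $G$ exists and Lemma 1 applies to it. Adding (H1) gives $\log|G(z)|\le\pi|y|+C\ell(z)^{3/2}$ on $\mathbb C$. Conditions (H2) and (H3) say that the mean of $|G|$ is carried by rare high peaks.

**Theorem C.** *Assume (H0)–(H3), and let $1<p<\infty$. Let $\Lambda\subset X$ have finite complement in $X$, and suppose that $G_\lambda\in PW^p$ for $\lambda\in\Lambda$. Then there are $f\in PW^p$ and a bounded linear functional $\Phi$ on $PW^p$ such that*
$$\Phi(f)=1,\qquad f(\lambda)\,\Phi(G_\lambda)=0\quad\text{for all }\lambda\in\Lambda .$$

## 3. Estimates for Sine$_\beta$

In Sections 3 and 4, $X=X_\beta$. This process is simple and stationary, and $G$ exists almost surely. We quote the following results from [5], in our notation.

**(I1)** [5, Lemma 3.6]. For $h\ge e$ and $v\ge1$,
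$$\mathbb P\big(|\#(X\cap(0,h])-h|\ge v(\log h)^{3/2}\big)\le Ce^{-cv^2}.$$

**(I2)** [5, Corollary 3.9]. For $y>0$ and $q\ge1$, we have $(\mathbb E|L'(z)|^q)^{1/q}\le C\sqrt q/y$.

**(I3)** [5, Theorem 3.10]. Let $\gamma_1,\dots,\gamma_m\in[-M,M]$ have sum zero. Let $z_1,\dots,z_m$ have diameter $\Delta$ and least imaginary part $y_*\ge1$. Then
$$\log\mathbb E\,e^{\sum_r\gamma_ru(z_r)}=\frac1{2\beta}\sum_{r,r'}\gamma_r\gamma_{r'}\log\frac1{|z_r-\bar z_{r'}|}+O_{\beta,m,M}\Big(\frac{\ell(\Delta)^2}{y_*}\Big).$$

**(I4)** [5, Proposition 4.12]. For every $\varepsilon>0$, with probability tending to one as $j\to\infty$,
$$\sup_{e^j\le x<e^{j+1}}\big[u(x+ij^4)-u(x+ie^j)\big]\ge\nu j-\varepsilon\sqrt j .$$

We now show that (H0)–(H3) hold almost surely.

### 3.1. Conditions (H0) and (H1)

Apply (I1) to all intervals $(m,m+h]$ with integer $m$ and integer $h\ge3$, taking $v=C(\ell(m)+\ell(h))^{1/2}$. By Borel–Cantelli and monotonicity of the count, almost surely
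$$|\omega_m-\omega_n|\le C\ell(\lambda_n)^{1/2}\ell(\lambda_m-\lambda_n)^3\quad\text{for all }m,n.$$
This gives first $\ell(\lambda_n)\asymp\ell(n)$ and then $|\lambda_m-\lambda_n|\le C(|m-n|+\ell(n))$. Substituting these bounds back proves (H0).

Consider the boxes $B=[n2^m,(n+1)2^m]\times[2^m,2^{m+1}]$ with $m\ge0$. By (I2), Cauchy's formula and Minkowski's inequality, $\sup_B y|L'|$ has $L^q(\mathbb P)$ norm at most $C\sqrt q$. Hence
$$\mathbb P\big(\sup\nolimits_By|L'|>v\big)\le Ce^{-cv^2}.\tag{3}$$
Only $O(R)$ boxes meet the disc of radius $R$, so Borel–Cantelli gives (H1).

### 3.2. Upper bounds and (H2)

For a large integer $j$ put
$$R=e^j,\qquad w=\lfloor j^{1/4}\rfloor,\qquad h=Re^{-w},\qquad T=j-2w,$$
$$V_t(x)=u(x+ihe^{-t})-u(x+ih)\qquad(0\le t\le T).$$

The rectangle $[-3R,3R]\times[h,R]$ meets $O(e^w)$ boxes. By (3), almost surely for large $j$, we have $y|L'|\le C\sqrt w$ on it. Therefore
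$$u(z)=u(iR)+O(j^{3/8})\quad\text{on }[-3R,3R]\times[h,R].\tag{4}$$
By (4) and (2), uniformly for $|x|\le3R$,
$$u(x+ie^w)=u(iR)+V_T(x)+O(j^{3/8}),\qquad u(x+i)=u(x+ie^w)+O(j^{3/4}).\tag{5}$$

Let $\Xi$ be a linear combination, with bounded coefficients, of at most three variables $V_t(x)$ with $|x|\le3R$. Then (I3) gives
$$\log\mathbb Ee^{\Xi}=\tfrac12\Gamma(\Xi,\Xi)+O(j^2e^{-w}).\tag{6}$$
Here $\Gamma$ is bilinear and, with $\xi=|x-x'|$,
$$\beta\,\Gamma\big(V_t(x),V_{t'}(x')\big)=\log\frac{|\xi+ih(1+e^{-t})|\,|\xi+ih(1+e^{-t'})|}{|\xi+ih(e^{-t}+e^{-t'})|\,|\xi+2ih|}.$$
The right side equals $\min(t,t',\log(h/\xi))+O(1)$ for $\xi\le h$, and it is $O(h^2/\xi^2)$ for $\xi\ge h$.

In particular, $\mathbb Ee^{qV_T(x)}\asymp e^{q^2T/(2\beta)}$ for each real $q$. Chernoff's bound gives $V_T(0)=o(j)$ almost surely. By (5) at $x=0$, and by (2),
$$u(iy)=o(\log y)\qquad(y\to\infty).\tag{7}$$
Markov's inequality, Borel–Cantelli, (5) and (7) now give, for each $q>0$, almost surely,
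$$\int_{-R}^R|G(x+i)|^q\,dx\le R^{1+q^2/(2\beta)+o(1)}.\tag{8}$$
By monotonicity this holds as $R\to\infty$ through all reals. Taking $q$ small and rational proves (H2).

By (2), $|G(x+i)|$ changes by a factor $R^{o(1)}$ over unit intervals in $[-R,R]$. So (8) with $q=p_c$ bounds both the $L^{p_c}$ and the $L^\infty$ norms by $R^{2/p_c+o(1)}=R^{\nu+o(1)}$. Thus, for each $p\in(0,\infty]$, almost surely
$$\|G(\cdot+i)\|_{L^p[-R,R]}\le R^{\kappa_\beta(p)+o(1)}.\tag{9}$$

### 3.3. Lower bounds and (H3)

The next proof is a truncated second moment argument of the kind used by Berestycki [3].

**Lemma 2.** *Let $0<p<p_c$. Almost surely, for all large $j$,*
$$\frac1R\int_R^{2R}e^{pV_T(x)}dx\ge c\,e^{p^2T/(2\beta)}.$$

*Proof.* Let $\eta=p_c-p$ and $W(x)=e^{pV_T(x)}/\mathbb Ee^{pV_T(x)}$. Let $A(x)$ be the event that $V_t(x)\le\nu t+w/(2p)$ for all integers $t\in[0,T]$. Put
$$M=\frac1R\int_R^{2R}W(x)\mathbf 1_{A(x)}\,dx.$$
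Since $\nu=p_c/\beta$, (6) gives
$$\mathbb E\big[W(x)\mathbf 1_{A(x)^c}\big]\le\sum_te^{-\eta(\nu t+w/(2p))}\,\mathbb E\big[W(x)e^{\eta V_t(x)}\big]\le Ce^{-\eta w/(2p)}\sum_te^{-\eta^2t/(2\beta)}.$$
So $\mathbb EM=1-O(e^{-cw})$.

If $\xi=|x-x'|\ge h$, then $\mathbb E[W(x)W(x')]=1+O(h^2/\xi^2+j^2e^{-w})$. These pairs contribute at most $1+O(j^2e^{-w})$ to $\mathbb EM^2$.

If $\xi<h$, take $t=\lfloor\min(T,\log(h/\xi))\rfloor$. By (6),
$$\begin{aligned}\mathbb E\big[W(x)W(x')\mathbf 1_{A(x)}\big]&\le e^{p\nu t+w/2}\,\mathbb E\big[W(x)W(x')e^{-pV_t(x)}\big]\\&\le Ce^{w/2}e^{(p\nu-p^2/(2\beta))t}\le Ce^{w/2}(h/\xi)^{1-\eta^2/(2\beta)}.\end{aligned}$$
These pairs contribute $O(e^{w/2}h/R)=O(e^{-w/2})$.

Hence $\operatorname{Var}M=O(e^{-cw})$, and $\mathbb P(M<\frac12)$ is summable in $j$. ∎

Fix $p<\min(1,p_c)$. Jensen's inequality, Lemma 2, (5) and (7) give
$$\frac1R\int_R^{2R}|G(x+i)|\,dx\ge R^{p/(2\beta)-o(1)}.$$
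This proves (H3).

## 4. Proof of Theorem A

First fix $p$, and write $\kappa=\kappa_\beta(p)$ and $k=\lfloor\kappa\rfloor$. Since $k+1>\kappa$, (9) and (P1) show that $G$ with any $k+1$ zeros divided out belongs to $PW^p$. It remains to show that removing $k$ points leaves a uniqueness set.

There are heights $y_j\in[1,R]$ and events $\mathcal A_j$, with $\mathbb P(\mathcal A_j)\to1$, on which
$$\big\|e^{u(\cdot+iy_j)}\big\|_{L^p[R,3R]}\ge\exp\big(\kappa j+u(iR)-\sqrt j\big).\tag{10}$$
For $p<p_c$, take $y_j=e^w$ and use Lemma 2 with the first formula in (5). For $p\ge p_c$, take $y_j=j^4$ and use (I4) and (4); by (H1), $u(\cdot+ij^4)$ changes by $o(1)$ over unit intervals in $[R,3R]$.

**The fluctuations of $u(iR)$.** We claim that almost surely $\mathcal A_j\cap\{u(ie^j)\ge2\sqrt j\}$ occurs infinitely often. We use widely separated scales, as in [5, Proposition 4.13].

Fix $K$ and put $j_r=n^{3^r}$ for $0\le r\le K$. By (I3) and the relation $\log(e^j+e^{j'})=\max(j,j')+O(1)$, the variables
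$$j_r^{-1/2}\big(u(ie^{j_r})-u(ie^{j_{r-1}})\big),\qquad1\le r\le K,$$
converge jointly in law, as $n\to\infty$, to independent $N(0,1/\beta)$ variables. By (7), $u(ie^{j_{r-1}})=o(\sqrt{j_r})$.

So the probability that the event fails at all of $j_1,\dots,j_K$ tends to $\rho^K$, where $\rho=\mathbb P(N(0,1/\beta)<2)<1$. Letting $K\to\infty$ proves the claim. Consequently, almost surely,
$$\limsup_{j\to\infty}R^{-k}\big\|e^{u(\cdot+iy_j)}\big\|_{L^p[R,3R]}=\infty .\tag{11}$$

**Uniqueness.** Suppose that $0\ne g\in PW^p$ vanishes on $X$ minus $k$ points. Let $P$ be the monic polynomial with these $k$ zeros. Then $gP/G$ is entire.

We have $|g|\le Ce^{\pi|y|}$. Also $\log|G|\ge\pi|y|-C\ell^{3/2}$ for $|y|\ge1$ and, by Lemma 1(b), on the lines $x=t_n$. By the maximum principle, $gP/G$ has order zero. By (7) and (P3), it is a nonzero polynomial.

Thus $|g(z)|\ge c|z|^{-k}|G(z)|$ for large $|z|$, and (P1) gives
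$$\|g\|_p\ge e^{-\pi y_j}\|g(\cdot+iy_j)\|_p\ge cR^{-k}\big\|e^{u(\cdot+iy_j)}\big\|_{L^p[R,3R]}.$$
This contradicts (11).

**All $p$ at once.** Apply the result to the rational $p$, to $p=\infty$, and to the countably many jump points of the step function $\lfloor\kappa_\beta\rfloor$. Any other $p$ lies between two rationals at which the step function has the same value as at $p$. Since the spaces $PW^p$ increase with $p$, both conclusions hold for this $p$ too. ∎

## 5. Proof of Theorem C

As in [2], we obtain $f$ by moving a sparse set of zeros of $G$, and we then construct a dual vector. Here the zeros are moved so as to cut off the peaks of $G$. The result will satisfy $|f(x+i)|\le|x|^{-b+o(1)}$, with $b$ slightly larger than $1/p$, and this bound will be attained near every new zero. The upper bound puts $f$ in $PW^p$. The matching lower bound makes a sum of residues at the new zeros a bounded functional.

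Fix $\delta>0$ so small that $a:=1/p+3\delta<1$ and (H3) holds with $5\delta$. Let $b\in(1/p,1/p+\delta)$; it will be fixed in Step 5. Note that $2\delta<a-b<3\delta$. Put
$$k_z(t)=\frac1{t-z}-\frac1{t-i}.$$

### Step 1. A divisor with poles at the peaks

Let $R=e^j$. Arrange the numbers $|G(n+i)|$, $n\in\mathbb Z\cap[R,2R]$, in decreasing order $g_1\ge g_2\ge\cdots$. By (H3) and (2), their sum is at least $R^{1+5\delta-o(1)}$. It is also at most $C\log R\cdot\max_m mg_m$. So for $j\ge j_0$ there is a nonempty set $S_j\subset\mathbb Z\cap[R,2R]$ with
$$\#S_j\cdot\min_{s\in S_j}|G(s+i)|\ge R^{1+4\delta}.\tag{12}$$

Let $S=\bigcup_{j\ge j_0} S_j$ and
$$\varphi(z)=\sum_{j\ge j_0}\frac{e^{aj}}{\#S_j}\sum_{s\in S_j}\frac z{z-s}.$$
The series converges because $a<1$. We have $\operatorname{Im}\varphi<0$ in the upper half-plane, so $|\varphi'/\varphi|\le1/y$ there. Also $\varphi$ decreases on every real interval that avoids $S$. Since $\operatorname{Re}\frac{iy}{iy-s}=\frac{y^2}{y^2+s^2}$ and $\big|\frac{iy}{iy-s}\big|\le\min(1,y/s)$,
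$$|\varphi(iy)|\asymp y^a\qquad(y\ge1).\tag{13}$$

Let $\vartheta$ be the indicator of $\{t\in\mathbb R\setminus S:\varphi(t)<0\}$. It is nondecreasing on every interval that avoids $S$. The function $-\log\varphi$ has imaginary part in $(0,\pi)$, with boundary values $\pi\vartheta$. Its Herglotz representation is
$$\int_{\mathbb R}\vartheta(t)k_z(t)\,dt=\log\varphi(i)-\log\varphi(z).\tag{14}$$

Define
$$F(z)=L(z)-\log\varphi(z)+b\log z,\qquad U(x)=\operatorname{Re}F(x+i).$$
Then $F$ satisfies (1) and (2). We claim that
$$U(s)\ge\delta\log s\quad\text{for all large }s\in S,\tag{15}$$
and that, with some $c_0\in(0,\frac12)$ *independent of $b$*,
$$\big|\{x:R\le|x|\le2R,\ U(x)>0\}\big|=O(R^{1-2c_0})\qquad(R\to\infty).\tag{16}$$

For (15), let $s\in S_j$ and $R=e^j$. Since $2<e$, the terms with $j'\ne j$ contribute $O(R^a)$ to $\varphi(s+i)$. Hence $|\varphi(s+i)|\le CR^{1+a}\log R/\#S_j$. By (12),
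$$U(s)\ge(4\delta-a+b)\log R-O(\log\log R),$$
which gives (15).

For (16), note that $\operatorname{Re}\big[(i\varphi)^{-1/2}\big]$ is a positive harmonic function comparable to $|\varphi|^{-1/2}$. The Poisson inequality in $\{y>1\}$ and (13) give
$$\int_{-2R}^{2R}|\varphi(x+i)|^{-1/2}dx\le CR^{1-a/2}.$$
So $|\varphi(x+i)|\ge R^{a-\delta}$ on $[-2R,2R]$, outside a set of measure $O(R^{1-\delta/2})$. By (H2), $|G(x+i)|\le(2R)^\delta$ there, outside a set of measure $O(R^{1-c})$. Off these two sets,
$$U(x)\le(2\delta-a+b)\log R+O(1)<0$$
for large $R$. This proves (16).

### Step 2. A Lipschitz graph above the peaks

We use a stopping time and a sawtooth domain, standard tools of harmonic analysis (see [7]).

**Lemma 3.** *There is a 1-Lipschitz function $d:\mathbb R\to[0,\infty)$, with $d(0)=0$ and $|d'|\le C\ell^{-4}$ a.e., such that*
$$\Omega=\{d>0\},\qquad U^*(x)=\operatorname{Re}F(x+i+id(x))$$
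*have the following properties.*

*(a) $S\setminus\Omega$ is finite.*

*(b) For each fixed $C$, only $O(R^{1-c_0})$ integers $n\in[-R,R]$ satisfy $\operatorname{dist}(n,\Omega)\le C\ell(n)^C$.*

*(c) $U^*$ is slow, $U^*\le\mathcal E$ on $\mathbb R$, and $U^*=\mathcal E$ on $\Omega$.*

*Proof.* Let $U_I$ denote the average of $U$ over an interval $I$. If $x\in I$ and $1\le|I|\le|x|$, then
$$U_I=\operatorname{Re}F(x+i|I|)+O(\ell(x)^{1/2}).\tag{17}$$
To see this, apply Cauchy's theorem to $F-F(x+i|I|)$ on $I\times[1,|I|]$. By (2), the top and the vertical sides contribute $O(\ell(x)^{1/2}|I|)$.

Let $R=2^r$, where $r\ge r_0$ is an integer and $r_0$ is large. Put $N=r^4$. Among the dyadic subintervals $I$ of $\pm[R,2R]$ with $|I|\ge1$ and $U_I>1$, select the maximal ones. Their total length is at most the integral of $U_+$ over $R\le|x|\le2R$. By (16), this is $O(r^{3/2}R^{1-2c_0})$.

For a selected $I$, consider the translates $I^\pm=I\pm(N+1)|I|$. Since $N|I|=o(R)$, (17) and (2) give $U_{I^\pm}\ge-C\sqrt r\log r$.

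Bisect $I^\pm$ repeatedly, each time keeping a half whose average is at least that of its parent, until the length is one. Let $x^\pm$ be the midpoint of the last interval. By (17) and (2),
$$\operatorname{Re}F(x^\pm+iy)\ge-C\sqrt r\log r\qquad(1\le y\le4|I|).\tag{18}$$

Put $J=(x^-,x^+)$ and $d_J(x)=\operatorname{dist}(x,\mathbb R\setminus J)/N$. Then
$$1\le|J|\le(2N+3)|I|,\qquad d_J\le3|I|\ \text{ on }\mathbb R,\qquad d_J\ge|I|\ \text{ on }\bar I .$$
Let $d=\max_Jd_J$, where the maximum is over all selected intervals and all $r\ge r_0$. The family is locally finite, and $|x|\asymp R$ on $J$. This gives $d(0)=0$ and the bounds on $d'$.

(a) By (15) and (2), a closed unit dyadic interval containing a large $s\in S$ has average greater than one. So it lies in the closure of a selected interval, where $d>0$.

(b) The intervals $J$ of a given scale $r$ have length at least one and total length $O(r^6R^{1-2c_0})$. Enlarging each by $O(r^C)$ multiplies this bound by $O(r^C)$.

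(c) Slowness follows from (2), because $d$ is 1-Lipschitz and $d(x)\le|x|$.

For the upper bound, let $|x|$ be large, so that $d(x)=o(|x|)$. Take a dyadic interval $Q\ni x$ with $1+d(x)<|Q|\le2(1+d(x))$. If $U_Q>1$, then $Q$ lies in a selected $I$, and $d(x)\ge|I|\ge|Q|$, which is impossible. So $U_Q\le1$, and (17) and (2) give $U^*(x)\le C\ell(x)^{1/2}$.

For the lower bound, let $x\in\Omega$ and choose $J$ with $d(x)=d_J(x)$. The endpoint $x^\pm$ of $J$ nearest to $x$ is at distance $Nd(x)$ from it. By (2) and (18),
$$U^*(x)\ge\operatorname{Re}F(x^\pm+i+id(x))-C\sqrt r\log N\ge-C\sqrt r\log r.$$
Since $r\asymp\ell(x)$, this proves (c). ∎

### Step 3. The correction as a Cauchy integral over $\Omega$

For $y\ge0$ and $t\in\mathbb R$, put
$$D(z)=F(z+i+id(x))-F(z+i),\qquad\theta(t)=\frac1\pi\operatorname{Im}D(t).$$
The function $\theta$ vanishes off $\Omega$, and it is slow by (2). The function $D$ is locally Lipschitz, is $O(\ell^{3/2})$, and vanishes on the imaginary axis. We claim that
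$$\int_{\mathbb R}\theta(t)k_z(t)\,dt=D(z)+O(1)\quad\text{uniformly for }y>0.\tag{19}$$

We have $\bar\partial D=\frac i2d'(x)F'(z+i+id(x))$. Therefore
$$|\bar\partial D(x+iy)|\le C\,\ell(x)^{-7/2}\,\frac{\ell(y)^{1/2}}{1+|y|}.$$
This majorant is even and decreasing in each of $|x|$ and $|y|$. By the rearrangement inequality in each variable, its integral over $\mathbb C$ against $|z-\zeta|^{-1}$ is largest at $\zeta=0$.

That integral is finite. Indeed,
$$\int_{\mathbb R}\frac{\ell(y)^{1/2}\,dy}{(1+|y|)\,|x+iy|}$$
is $O(\log(2/|x|))$ for $|x|\le1$ and $O(\ell(x)^{3/2}/|x|)$ for $|x|\ge1$. Hence
$$\sup_{\zeta\in\mathbb C}\iint_{y>0}\frac{|\bar\partial D(z)|}{|z-\zeta|}\,dx\,dy<\infty .$$

Apply the Cauchy–Pompeiu formula on large half-discs, with the kernels $k_z(t)$ and $\frac1{t-\bar z}-\frac1{t+i}$. Both decay quadratically, so the arcs contribute nothing in the limit. Since $D(i)=0$, we obtain
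$$\frac1{2\pi i}\int_{\mathbb R} D\,k_z\,dt=D(z)+O(1),\qquad\int_{\mathbb R} D\,\overline{k_z}\,dt=O(1).$$
Conjugate the second relation and use $\theta=(D-\bar D)/(2\pi i)$. This proves (19).

### Step 4. Moving the zeros

Let $\sigma=\vartheta+\theta$, a slow function. Extend $\omega_n$ piecewise linearly to a slow function $\omega(t)$, and put $\lambda(t)=t+\omega(t)$. Fix $\alpha\ge1$ with $|\sigma|+|\omega|\le C\ell^\alpha$.

Partition $\mathbb R$ into blocks $Q=[m,m')$ with integer endpoints and $|Q|\asymp\ell(m)^{2\alpha+2}$. Call a block *active* if it meets $\Omega\cup S$. For an integer $n\in Q$, set
$$\sigma_n=\begin{cases}|Q|^{-1}\int_Q\sigma,&Q\text{ active},\\ \vartheta(n),&Q\text{ inactive},\end{cases}\qquad\qquad\mu_n=\lambda(n+\sigma_n).$$
Then $\mu_n-n=\sigma(n)+\omega_n+\mathcal E(n)$ is slow. So Lemma 1 applies to the entire function
$$f(z)=G(i)\lim_{N\to\infty}\prod_{|n|\le N}\frac{\mu_n-z}{\mu_n-i}.$$
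For $y>0$ we have the absolutely convergent expansion
$$\log|f(z)/G(z)|=\operatorname{Re}\sum_n\int_{\lambda_n}^{\mu_n}k_z(t)\,dt .\tag{20}$$

Each block $Q=[m,m')$ splits into at most two runs of integers on which $\sigma_n$ is constant, because $\vartheta$ is monotone on inactive blocks. On such a run, $\omega(n+\sigma_n)$ is a fixed convex combination of two shifts of the sequence $\omega_n$. The sum of $\omega(n+\sigma_n)-\omega_n$ over the run therefore telescopes to $O(\ell(m)^{2\alpha})$. Also $\sum_{n\in Q}\sigma_n=\int_Q\sigma+O(1)$. Thus
$$\sum_{n\in Q}(\mu_n-\lambda_n)=\int_Q\sigma+O(\ell(m)^{2\alpha}).\tag{21}$$

Put $Y(x)=\ell(x)^{3\alpha+2}$. Let $|z|$ be large and $y\ge Y(x)$. Then $|Q|=o(|m-z|)$ uniformly over the blocks. For $t=m+O(|Q|)$ it follows that
$$|k_z(t)-k_z(m)|\le C|Q|\big(|m-z|^{-2}+|m-i|^{-2}\big).$$
On each block replace $k_z$ by $k_z(m)$, both in (20) and in $\int\sigma k_z$. By (21), the difference between the sum in (20) and $\int\sigma k_z$ is at most
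$$C\int_{\mathbb R}\frac{|k_z(t)|}{\ell(t)^2}\,dt+C\int_{\mathbb R}\ell(t)^{3\alpha+2}\big(|t-z|^{-2}+|t-i|^{-2}\big)\,dt .$$

The second integral is bounded because $y\ge Y(x)$. The first is bounded too: use $|k_z(t)|\le C/|t-i|$ for $|t|\le|z|/2$, $|k_z(t)|\le C/|t-z|$ for $|z|/2\le|t|\le2|z|$, and $|k_z(t)|\le C|z|/t^2$ for $|t|\ge2|z|$.

By (14) and (19), for large $|z|$ with $y\ge Y(x)$,
$$\log|f(z)/G(z)|=-\log|\varphi(z)|+\operatorname{Re}D(z)+O(1).\tag{22}$$
Equivalently,
$$\log|f(z)|=\pi y-b\log|z|+\operatorname{Re}(F+D)(z)+O(1).\tag{23}$$

We draw three conclusions. First, (23) and monotonicity in $|y|$ give $\log|f(z)|\le\pi|y|+C\ell(z)^C$ everywhere, so $f$ has exponential type at most $\pi$. Second, (22) and (13) give
$$|G(iy)/f(iy)|\asymp y^a\qquad(y\to+\infty).\tag{24}$$
Third, at $y=Y(x)$, (2) gives $\operatorname{Re}(F+D)(z)=U^*(x)+\mathcal E(x)$. By (23) and Lemma 1(a),
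$$\log|f(x+i)|=-b\,\ell(x)+U^*(x)+\mathcal E(x).\tag{25}$$
Since $U^*\le\mathcal E$ and $b>1/p$, (P1) shows that $f\in PW^p$.

### Step 5. The functional

We first show that every pole $\zeta$ of $G_\Lambda/f$ satisfies
$$\operatorname{dist}(\zeta,\Omega)\le C\ell(\zeta)^C.\tag{26}$$
Let $\zeta$ be a zero of $f$. The indices $n$ with $\mu_n=\zeta$ lie in an interval of length $O(\ell(\zeta)^\alpha)$ around $\zeta$. Suppose that this interval meets no active block. On it, $n+\sigma_n=n+\vartheta(n)$ is integer-valued and strictly increasing. So $\zeta$ is a simple zero of $f$ and belongs to $X$, and it is not a pole of $G/f$. Since $X\setminus\Lambda$ and $S\setminus\Omega$ are finite, (26) follows.

Take the points $t_n$ given by Lemma 1(b) for $f$, and put $\Pi_n=[t_n,t_{n+1}]\times[-1,1]$. Let $\mathcal N$ be the set of $n$ for which $\Pi_n$ contains a pole of $G_\Lambda/f$. By (26) and Lemma 3(b),
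$$\#(\mathcal N\cap[-R,R])=O(R^{1-c_0}).\tag{27}$$

For $n\in\mathcal N$, (26) and Lemma 3(c) give $U^*=\mathcal E(n)$ on $[t_n,t_{n+1}]$. By (25) and Lemma 1,
$$\min_{\partial\Pi_n}|f|\ge(3+|n|)^{-b}e^{\mathcal E(n)}\qquad(n\in\mathcal N).$$

Let $p'=p/(p-1)$. We now fix $b$ so that $(b-1/p)p'<c_0$, which is possible because $c_0$ does not depend on $b$. Since $(b-1)p'=-1+(b-1/p)p'$, (27) implies
$$\sum_{n\in\mathcal N}(3+|n|)^{(b-1)p'}e^{\mathcal E(n)}<\infty .$$
Hölder's inequality and (P2) then give
$$\sum_{n\in\mathcal N}\frac1{3+|n|}\max_{\partial\Pi_n}\Big|\frac Hf\Big|\le C\|H\|_p\qquad(H\in PW^p).\tag{28}$$

For $\zeta$ outside the rectangles $\Pi_n$ with $n\in\mathcal N$, define
$$\Sigma_H(\zeta)=\sum_{n\in\mathcal N}\frac1{2\pi i}\oint_{\partial\Pi_n}\frac{H(z)}{f(z)}\,\frac{dz}{z-\zeta},\qquad\qquad\Phi(H)=\frac{H(2i)}{f(2i)}+\Sigma_H(2i).$$
By (28), $\Phi$ is bounded on $PW^p$. For $H=f$ all the contour integrals vanish, so $\Phi(f)=1$.

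Now let $H=G_\lambda$, where $\lambda\in\Lambda$ and $f(\lambda)\ne0$. Every pole of $H/f$ is then a pole of $G_\Lambda/f$. The $n$-th term of $\Sigma_H$ is minus the sum of the principal parts of $H/f$ in $\Pi_n$. Therefore
$$\Psi=H/f+\Sigma_H$$
extends to an entire function. We show that $\Psi\equiv0$.

By (27), for each large $R$ there is $n\in[R,2R]$ such that both lines $x=t_{\pm n}$ are at distance at least one from all $\Pi_m$ with $m\in\mathcal N$. Consider the boundary of $[t_{-n},t_n]\times[-R,R]$. On it, (28) gives $\Sigma_H=O(R)$.

On the same boundary, $\log|f|\ge\pi|y|-C\ell(R)^C$. This follows from (23) where $|y|\ge Y(x)$, and from (25) and Lemma 1(b) where $|y|\le Y(x)$. Together with the upper bound for $G$, it gives $\log|\Psi|\le C\ell(R)^C$ there. So $\Psi$ has order zero.

As $y\to+\infty$, (24) gives $H(iy)/f(iy)=O(y^{a-1})\to0$. Also $\Sigma_H(iy)\to0$, by (28) and dominated convergence. By (P3), $\Psi\equiv0$. Hence $\Phi(G_\lambda)=\Psi(2i)=0$. ∎

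## 6. Proof of Theorem B

Work on the almost sure event on which (H0)–(H3) and the conclusions of Section 4 hold. Let $p$ and $\Lambda$ be as in the theorem. Section 4 shows that $G_\lambda\in PW^p$, so Theorem C applies. The functional $\Phi$ annihilates every $f(\lambda)G_\lambda$, while $\Phi(f)=1$. This proves the first assertion.

Let $p=2$. The Fourier transform identifies the exponentials with the reproducing kernels $K_\lambda$ of $PW^2$, whose biorthogonal system is $\{G_\lambda\}$. Write $\Phi=\langle\cdot,g\rangle$ with $g\in PW^2$. The nonharmonic Fourier series of $g$ is
$$\sum_{\lambda\in\Lambda}\langle g,G_\lambda\rangle K_\lambda .$$
The inner product of $f$ with each term is $f(\lambda)\Phi(G_\lambda)=0$, whereas $\langle f,g\rangle=1$. So $g$ is not in the closed span of the terms of its series, and the system is not hereditarily complete. ∎
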